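# Strain fluctuations of 2D colloidal crystals from the pair potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** The fluctuation formulas used to extract elastic constants from video images of two-dimensional (2D) colloids are derived from the Hamiltonian of freely moving dipoles. No lattice, harmonic approximation or elastic free energy is assumed, and all defects are allowed. At large interaction strength $\Gamma$, block strains in windows up to $\Gamma^{1/4-\kappa}$ lattice spacings wide, for any $\kappa>0$, are proved to be Gaussian, with widths fixed by the zero-temperature moduli. The error vanishes as a power of $\Gamma$, uniformly in the number of particles. The dilatation has a logarithmic finite-size correction, whose amplitude we calculate. The proof builds on the recently established universal optimality of the triangular lattice.

---

Colloidal monolayers allow elastic constants to be read off from thermal motion. Zahn *et al.* [1] adapted the block analysis of Ref. [2] to a crystal of paramagnetic spheres. They obtained the bulk and shear moduli $K$ and $\mu$ from the dilatation and rotation of small blocks, and found values close to those of the static lattice. Later work measured the phonon spectrum [3] and treated non-local response [4] and the finite field of view [5]. All these analyses start from a crystal with a quadratic energy. This needs justification: similar fluctuation arguments fail in disordered solids [6], and low-temperature states need not approach the ground state uniformly in system size [7]. Rigorous Gaussian limits are known for lattice models with prescribed neighbours [8] and for one-dimensional chains [9]. We know of none for the particle system of Ref. [1].

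In this Letter we prove such a limit for that system. Both the fluctuation formulas and their agreement with the zero-temperature calculation then follow from the pair potential.

Take a square block of side $L_b$ at the centre of a square window of side $L\ge2L_b$, with lengths in units of the lattice parameter $a$. Let $\varepsilon_b$ and $\theta_b$ be the dilatation and rotation of the block relative to the window. The central result is that they are asymptotically Gaussian for large $\Gamma$, with variances

$$
\sigma_\varepsilon^2=\frac{k_BT}{K+\mu}\left[\frac1{L_b^2}-\frac1{L^2}+\frac{128\,n}{33\,\zeta}\left(\frac{\ln L_b}{L_b^3}+\frac{\ln L}{L^3}\right)+O(L_b^{-3})\right],\tag{1}
$$

$$
\sigma_\theta^2=\frac{k_BT}{4\mu}\left[\frac1{L_b^2}-\frac1{L^2}+O(L_b^{-3})\right].\tag{2}
$$

Here $K$ and $\mu$ are the zero-temperature moduli, $n=2/\sqrt3$, and $\zeta=\sum_{k\ne0}|k|^{-3}\approx11.034$ is a sum over the triangular lattice $\mathbb L$ of unit spacing. The first terms are the formulas of Ref. [1]. The terms $-1/L^2$ are familiar from Ref. [2].

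Our system consists of $N=m^2$ particles moving freely on the torus $\mathbb R^2/m\mathbb L$. The energy $H$ is the sum of $V(r)=r^{-3}$ over all pairs and periodic images. The Gibbs weight is $e^{-\beta H}$, with $\beta=1/k_BT=\Gamma/(\pi n)^{3/2}$. We regard configurations as periodic subsets of the plane. Two particles are *bonded* if their distance is less than $\sqrt2$.

Let $P_r$ be the hexagon of sites within $r$ steps of the origin, and let $e$ run over the six unit lattice vectors. The window around a tagged particle $x_1$ is *crystalline* if distinct particles $y_\ell$ can be assigned to the sites of $P_{L+1}$ as follows: $y_0=x_1$, and for $\ell\in P_L$ the particles bonded to $y_\ell$ are exactly the $y_{\ell+e}$, in counterclockwise order. This labelling is unique up to six rotations, of which we pick one at random.

Gradients are the finite differences $\nabla y(\ell)=\frac13\sum_e y_{\ell+e}\otimes e$. Let $Q_W$ be the rotation closest to the average of $\nabla y$ over a nonempty set $W\subset P_L$. We consider observables

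$$
X=\sum_{\ell\in P_L}h(\ell):\big[Q_W^{-1}\nabla y(\ell)-\mathbb 1\big],\qquad \sum_\ell h(\ell)=0,\tag{3}
$$

with matrix weights $h$. Each is computed from one snapshot, without mean positions. Define the force pattern $f$ by $(f,u)=\sum h:\nabla u$, and put

$$
(Du)_\ell=\sum_{\ell'\ne\ell}\nabla^2V(\ell-\ell')(u_\ell-u_{\ell'}),\qquad S^2=(f,D^{-1}f).
$$

**Theorem.** *Fix $0<\kappa<1/4$ and $S_0>0$. There is a constant $C$ such that, for all large $\beta$, all $N\ge\beta$, all integers $1\le L\le\beta^{1/4-\kappa}$ and all $h\neq0$ as in Eq. (3) with $S\ge S_0\|h\|_2$,*

$$
\sup_x\Big|\mathrm{Prob}\big(\text{crystalline window},\ \sqrt\beta\,X\le xS\big)-\Phi(x)\Big|\le C\beta^{-\kappa/18},\tag{4}
$$

*where $\Phi$ is the standard normal distribution function.*

Two external results are used.

(I) Among planar configurations of a given density, the triangular lattice minimizes the energy per particle for every Gaussian pair potential $e^{-\alpha r^2}$, $\alpha>0$. This was conjectured by Cohn and Kumar [10] and proved in Ref. [11]. We need it only for periodic configurations. Follow-up work [12] concerns uniqueness and ground states, whereas our problem is at positive temperature.

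(II) For an $H^1$ map $y$ of a regular hexagon, there is a rotation $Q$ with $\|\nabla y-Q\|_{L^2}\le C\|\mathrm{dist}(\nabla y,SO(2))\|_{L^2}$, where $C$ is independent of the size of the hexagon [13]. Its use on patches of particles follows Ref. [14].

Throughout, $\eta=\kappa/6$, and constants $C$ depend only on $\kappa$ and $S_0$.

We begin with the excess energy $E=\langle H\rangle/N-\zeta/2$. Confine the particles to discs of radius $\beta^{-1/2}$ around distinct lattice sites. The lattice is a critical point with bounded Hessian, so

$$
Z=\int e^{-\beta(H-N\zeta/2)}\,dx\ \ge\ N!\,(\pi/\beta)^Ne^{-CN}.
$$

The entropy $\beta NE+\ln Z$ is at most $N\ln(N/n)$. Hence $E\le C\ln\beta/\beta$.

To turn this into a bound on defects, let $\nu(I)$ be the mean number of other particles whose squared distance $s$ from $x_1$ lies in $I$. Let $\nu_0$ be the same measure for $\mathbb L$. It is supported on the positive integers, with mass 6 at $s=1$ and none at $s=2$. By (I), $g(\alpha)=\int e^{-\alpha s}d(\nu-\nu_0)\ge0$. Writing $s^{-3/2}$ as an integral of exponentials gives

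$$
\int_0^\infty\alpha^{1/2}g(\alpha)\,d\alpha=\sqrt\pi\,E .
$$

Consider now

$$
\Psi(z)=\int e^{-zs}\,\frac{1-e^{-s}}s\,d(\nu-\nu_0).
$$

This function is analytic and bounded by $C$ for $\mathrm{Re}\,z\ge1$, because $e^{-s}\le Cs^{-3/2}$. For real $\alpha\ge1$ it equals $\int_\alpha^{\alpha+1}g$, which lies in $[0,\sqrt\pi E]$. Apply the two-constants theorem [15] in the quadrants with vertex $z=1$. Seen from $A+i\omega$ with $|\omega|\le2\pi$, the vertical side has harmonic measure at most $4/(A-1)$. For a sufficiently large fixed $A$, therefore,

$$
|\Psi(A+i\omega)|\le CE^{1-4/(A-1)}\le C\tau,\qquad \tau=\beta^{-1+\eta/2}.
$$

Set $\psi(s)=e^{-As}(1-e^{-s})/s$. If $p$ is the Fourier transform of a fixed finite measure on $[-2\pi,2\pi]$, it follows that

$$
\Big|\int\psi\,p\;d(\nu-\nu_0)\Big|\le C\tau.\tag{5}
$$

Admissible choices of $p$ include $\sin^2\pi s$, the Fejér kernels $\varphi_j(s)=\sin^2(\pi s)/[\pi(s-j)]^2$, and $(s-1)\varphi_1(s)$.

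The function $p=\sin^2\pi s+\varphi_0+\varphi_2$ vanishes on the support of $\nu_0$. On $[0,2]$ it is bounded below by a positive multiple of $(s-1)^2$. Thus

$$
\int_{s<2}(s-1)^2d\nu+\int\psi\sin^2\pi s\;d\nu\le C\tau.\tag{6}
$$

Next take $p=[1-(s-1)\psi'(1)/\psi(1)]\varphi_1$, so that $\psi p=\psi(1)+O((s-1)^2)$. The difference between $\psi p$ and $\psi(1)1_{s<2}$ is then bounded by a constant times the sum of the integrands in Eq. (6). Equation (5) now shows that the mean number of bonds at a particle is $6+O(\tau)$.

Call a bond *faulty* if $|s-1|>1/100$, and a particle *clean* if it has no faulty bond. By Eq. (6), there are on average $O(\tau)$ faulty bonds per particle. Two clean particles bonded to the same particle subtend an angle above $59^\circ$ there, so no particle has more than six clean neighbours.

We also need to count bonds between unclean particles. Tile the torus by equal rhombi of diameter at most $1/2$. If a cell holds $N_c$ unclean particles, each has at least $\max(1,N_c-1)$ faulty bonds. The number of bonds between unclean particles is at most $C\sum_cN_c^2$, hence at most a constant times the number of faulty bonds. Altogether, only $O(\tau)$ bonds per particle have an unclean end.

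It follows that, with probability $1-O(\tau)$, a given particle is clean and has six clean neighbours. We call such a particle *regular*. Its neighbours form a nearly regular hexagon of bonds, and there is no room for a seventh neighbour. For regular $i$, let $d_i$ be the sum of $(s-1)^2$ over the six spokes and six sides of its hexagon. Otherwise put $d_i=1$. Each bond belongs to at most four such hexagons, so

$$
\langle d_1\rangle\le C\tau.\tag{7}
$$

The cell count, applied to all particles, also gives $\sum_cN_c^2\le C(N+H)$. Hence $\nu([0,r^2])\le Cr^2$ for $r\ge1$.

We can now construct a reference lattice on a region much larger than the window. Put $\delta=\beta^{-1/2+\eta}$, and let $R$ be the largest power of two not exceeding $\beta^{1/2-2\eta}$. Call a configuration *typical* if particle 1 is clean and

$$
\sum_{|x_j-x_1|\le r}d_j\le\beta^{-1+\eta}r^2\quad(r=1,2,4,\dots,4R),\qquad
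\sum_{|x_j-x_1|\ge R/2}|x_j-x_1|^{-4}\le\frac{\beta^\eta}{R^2}.
$$

At most $Cr^2$ clean particles lie within distance $r$ of any point. Exchanging the roles of particles 1 and $j$ therefore bounds the mean of the first sum, on the event that particle 1 is clean, by $C\tau r^2$. The second sum has mean at most $CR^{-2}$. By Markov's inequality, the configuration is typical with probability at least $1-C\beta^{-\eta/3}$.

In a typical configuration the first sum is below one, so all particles within $4R$ of $x_1$ are regular. The hexagons of bonded regular particles fit together as in $\mathbb L$. Starting from one bond at $x_1$, we assign a particle $y_\ell$ to each $\ell\in P_R$ by walking along bonds. The result does not depend on the path, since the walk closes around every elementary triangle. We interpolate $y$ affinely on these triangles.

This assignment is one-to-one, by induction on the radius. Suppose it is so on $P_{r-1}$. Every bond of $P_r$ belongs to the hexagon of a site in $P_{r-1}$, and these sites carry distinct particles within $2r$ of $x_1$. By (II) there is a rotation $Q_r$ with

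$$
\|\nabla y-Q_r\|_{L^2(P_r)}\le C\beta^{-1/2+\eta/2}\,r=o(1).\tag{8}
$$

The gradient is constant on each triangle, so it is uniformly close to $Q_r$. Since the hexagon is convex, $y$ is one-to-one on it. In particular, the window is crystalline.

For any labelling of $P_R$ by distinct particles, let $Q$ be the rotation closest to the mean gradient of the interpolant. Let $o$ be the centroid of the six corner particles. Both depend only on the particles on the boundary of $P_R$. Define

$$
u_\ell=Q^{-1}(y_\ell-o)-\ell,\qquad \|u\|_r^2=\sum_{\text{bonds of }P_r}|u_\ell-u_{\ell'}|^2 .
$$

For $\lambda=1,2$, let $\mathcal G_\lambda$ consist of the labelled configurations with $y_0=x_1$ such that:

(a) $\|u\|_r\le\lambda\delta r$ for $1\le r\le R$;

(b) every unlabelled particle, periodic images included, is at least $3R/4$ from $o$ and at least $1/2$ from all labelled particles;

(c) $\sum_{\text{unlabelled}}|x-o|^{-4}\le2\lambda\beta^\eta R^{-2}$.

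The six labellings of a typical configuration belong to $\mathcal G_1$. Indeed, Eq. (8) at successive dyadic radii gives $|Q_r-Q|\le C\beta^{-1/2+\eta/2}\ln R$, and (a) follows. The Lipschitz constant of $u$ is thus $O(\delta R)=o(1)$, so the image of $P_R$ covers the disc of radius $0.8R$ about $o$. Every point of the image is within $0.6$ of a clean labelled particle. This gives (b), and typicality then gives (c).

Conversely, no configuration has more than six labellings in $\mathcal G_2$. By (a) and (b), any two agree on a bond at $x_1$ after a rotation of labels. Whenever they agree on two vertices of a triangle, their third vertices are $o(1)$ apart and must coincide. Let $\langle\cdot\rangle_\lambda$ denote one sixth of the Gibbs average of the sum over labellings in $\mathcal G_\lambda$. We have shown that

$$
1-C\beta^{-\eta/3}\le\langle1\rangle_1\le\langle1\rangle_2\le1.\tag{9}
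$$

Next we need the response of the ideal lattice. The symbol of $D$ is $\hat D(q)=\sum_{k\neq0}\nabla^2V(k)(1-\cos q\cdot k)$. The Fourier transform of $r^{-3}$ is $-2\pi|q|$. By Poisson summation, $\hat D$ is smooth away from the reciprocal lattice, and near $q=0$ it is a smooth even function plus $-2\pi n|q|\,q\otimes q$. Using $\nabla^2V(k)=|k|^{-5}(15\hat k\otimes\hat k-3\cdot\mathbb 1)$ and sixfold symmetry, we obtain

$$
\hat D(q)=\frac{\mu q^2\mathbb 1+Kq\otimes q}{n}-2\pi n|q|\,q\otimes q+O(q^4),\qquad K=10\mu=\frac{15n\zeta}8.\tag{10}
$$

The matrix $\hat D(q)$ is positive definite at every nonzero $q$ in the Brillouin zone. To see this, write it as a positive superposition of the matrices $\hat D_\alpha(q)$ of Gaussian potentials. These are nonnegative, by (I) applied to periodic modulations and by continuity in $q$. For large $\alpha$ they are dominated by $4\alpha^2e^{-\alpha}\sum_e(1-\cos q\cdot e)\,e\otimes e$, which is positive definite.

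Consequently the $j$th derivatives of $\hat D^{-1}$ are $O(|q|^{-2-j})$. A dyadic decomposition in $q$ shows that the $j$th differences of the lattice Green function are $O((1+|\ell|)^{-j})$ for $j\ge1$.

Normalize $\|h\|_2=1$, so that $\|h\|_1\le CL$. The response $v=D^{-1}f$ is a convolution of $h$ with first differences of the Green function. Writing $\partial$ for a nearest-neighbour difference and using $\sum h=0$, we find

$$
\|\partial v\|_2\le C,\quad\|v\|_\infty\le CL,\quad\sum_{|\ell|\le4L}|v_\ell|\le CL^2,\quad
|\partial^jv_\ell|\le\frac{CL^2}{|\ell|^{2+j}}\ \ (|\ell|\ge4L,\ j=0,1,2).
$$

Multiply $v$ by a smooth cutoff on the scale $R$, equal to one for $|\ell|\le R/8$ and zero for $|\ell|\ge R/4$. The resulting field $\tilde v$ obeys

$$
\|\tilde v\|_1\le CL^2\ln R,\qquad|\partial\tilde v_\ell|\le C(1+|\ell|/L)^{-3},\qquad D\tilde v=f-\rho,\quad\|\rho\|_\infty\le CL^2R^{-4}.\tag{11}
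$$

For the last bound, note that $\rho=D(v-\tilde v)$ and that the second differences of $v-\tilde v$ are $O(L^2R^{-4})$. Pairing $k$ with $-k$ in $D$ leaves the convergent sum $\sum|k|^{-3}$.

The Gaussian law now follows from a change of variables of Cameron–Martin type, an idea also used for logarithmic gases [16]. For $|t|\le\ln\beta$, move the labelled particles by

$$
y_\ell\to y_\ell+Qw_\ell,\qquad w=\frac{t\,\tilde v}{S\sqrt\beta}.
$$

The boundary particles stay fixed, and so do $Q$ and $o$. The map therefore has unit Jacobian and sends $u$ to $u+w$. It takes $\mathcal G_1$ into $\mathcal G_2$, since $\|w\|_R\le C|t|\beta^{-1/2}\ll\delta$ and the moved particles are far from all unlabelled ones. It increases $\Xi=\sqrt\beta\,(f,u)/S$ by exactly $t$. We claim that on $\mathcal G_1$ the energy changes by

$$
\beta\,\Delta H=t\,\Xi+\tfrac12t^2+O(L^2\beta^{-1/2+6\eta}).\tag{12}
$$

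The error here is $O(\beta^{-\kappa})$ in the range of the theorem.

By (b) and (c), pairs involving an unlabelled particle change $H$ by at most $C\|w\|_1\beta^\eta R^{-2}$. This contributes $O(L^2\beta^{-1/2+5\eta}\ln^2\beta)$ to Eq. (12).

For a labelled pair with $k=\ell-\ell'$, the differences $\Delta u=u_\ell-u_{\ell'}$ and $\Delta w=w_\ell-w_{\ell'}$ are $o(|k|)$. The change of its energy is

$$
\nabla V(k)\cdot\Delta w+\Delta w\cdot\nabla^2V(k)\big(\Delta u+\tfrac12\Delta w\big)+O\big(|k|^{-6}|\Delta w|(|\Delta u|^2+|\Delta w|^2)\big).\tag{13}
$$

Let $\tilde u$ equal $u$ minus its mean on $P_R$, and zero outside. Then $|\tilde u|\le R$, and $\|\tilde u\|_1\le C\delta R^3$ by the Poincaré inequality. Extending the sums of the first two terms in Eq. (13) to all of $\mathbb L$ costs $O(\|w\|_1R^{-2})$. The first term then cancels by symmetry, and the second gives $(Dw,\tilde u)+\frac12(Dw,w)$. By Eq. (11), $\beta$ times this expression is $t\Xi+t^2/2$, up to

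$$
C|t|\sqrt\beta\,\delta L^2/R+Ct^2L^4R^{-4}\ln R=O(L^2\beta^{-1/2+3\eta}\ln\beta).
$$

It remains to sum the remainder in Eq. (13). Its $|\Delta w|^3$ part contributes at most $C|t|^3\beta^{-1/2}$ to $\beta\Delta H$, because $\|\partial\tilde v\|_3\le\|\partial\tilde v\|_2\le C$. For the other part, group the pairs by the smallest $r=L,2L,4L,\dots$ for which $P_r$ contains both sites. At fixed $k$, condition (a) bounds the sum of $|\Delta u|^2$ in such a group by $C|k|^2\delta^2r^2$. For $|k|\le r/8$ we use $|\Delta\tilde v|\le C|k|(L/r)^3$, and otherwise $|\Delta\tilde v|\le CL$. This gives

$$
\sum_{\ell,\ell'}|k|^{-6}|\Delta\tilde v|\,|\Delta u|^2\le C\delta^2\sum_r\Big(\frac{L^3}r+L\Big)\le C\delta^2L^2\ln R .
$$

Multiplied by $|t|\sqrt\beta/S$, this too is within the error of Eq. (12), which is proved.

Since the particles are identical, $\langle\cdot\rangle_\lambda$ is a constant times an integral of $e^{-\beta H}$ with the labels attached to specified particles. Changing variables in that integral gives, for every function $J\ge0$,

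$$
\langle J(\Xi)\rangle_2\ge e^{-C\beta^{-\kappa}}\big\langle J(\Xi+t)\,e^{-t\Xi-t^2/2}\big\rangle_1 .\tag{14}
$$

With $J=1$ and $t=\pm1$ we get $\langle e^{|\Xi|}\rangle_1\le C$. The event $|\Xi|>\Lambda=\frac12\ln\beta$ thus has weight $O(\beta^{-1/2})$ in $\mathcal G_1$.

Now let $\gamma$ be the standard normal density, and take $J(x)=1_I(x)\gamma(x-t)$ with $I\subset[-\Lambda,\Lambda]$. The integrand on the right of Eq. (14) becomes $1_I(\Xi+t)\gamma(\Xi+t)$. Integrating over $|t|\le2\Lambda$ and using Eq. (9), we obtain

$$
\langle1_I(\Xi)\rangle_2\ge\int_I\gamma-C\beta^{-\eta/3}.
$$

The same bound holds for the complement of $I$ in $[-\Lambda,\Lambda]$, and the total mass is at most one. So the distribution of $\Xi$ is within $C\beta^{-\eta/3}$ of the normal law.

Finally, $\sum h=0$ implies $X=\sum h:(Q_W^{-1}Q\nabla u)$. As $|Q_W-Q|\le C\|u\|_{L+1}$, on typical configurations

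$$
|\sqrt\beta\,X/S-\Xi|\le C\sqrt\beta\,\delta^2L^2=O(\beta^{-\kappa}).
$$

Since $\eta/3=\kappa/18$, this completes the proof of Eq. (4). ∎

We turn to the finite-size scaling, Eqs. (1) and (2). Let $B$ and $W$ be the sets of sites in the two concentric squares. Both $\varepsilon_b$ and $\theta_b$ are of the form (3), built from the scalar weight $h_0=1_B/|B|-1_W/|W|$. The symbol of the gradient is $i\xi(q)$, with $\xi(q)=\frac13\sum_ee\sin(q\cdot e)=q+O(q^3)$. Hence $S^2$ is the Brillouin-zone average of $|\hat h_0|^2$ times, respectively,

$$
\xi\cdot\hat D^{-1}\xi=\frac n{K+\mu}+\frac{n^2\,\Omega(q)}{(K+\mu)^2}+O(q^2),\qquad
\tfrac14\,\xi^\perp\!\cdot\hat D^{-1}\xi^\perp=\frac n{4\mu}+O(q^2).
$$

Here we used Eq. (10) and $\Omega(q)=\sum_{k\neq0}(1-\cos q\cdot k)|k|^{-3}=2\pi n|q|+O(q^2)$.

The constant terms multiply $\|h_0\|_2^2=1/|B|-1/|W|$, where $|B|=nL_b^2+O(L_b)$ and likewise for $W$. The $O(q^2)$ terms contribute at most $C\|\partial h_0\|_2^2=O(L_b^{-3})$. For $|k|\le L_b$, the set $B\setminus(B+k)$ has $nL_b(|k_1|+|k_2|)+O(L_b+|k|^2)$ sites, and for larger $k$ it has at most $|B|$. The zone average of $\Omega|\hat1_B|^2$ is therefore

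$$
\sum_{k\ne0}\frac{|B\setminus(B+k)|}{|k|^3}=8n^2L_b\ln L_b+O(L_b),
$$

and likewise for $W$. The cross term is $\sum_{\ell\in B,\,\ell'\notin W}|\ell-\ell'|^{-3}=O(L_b^2/L)$, which contributes $O(L^{-3})$ after normalization.

With $K+\mu=33n\zeta/16$, the variances $k_BTS^2$ are those of Eqs. (1) and (2). The calculation also verifies the hypothesis $S\ge S_0\|h\|_2$ once $L_b$ exceeds a fixed number.

In the units of Ref. [1], Eq. (10) reads $K\approx3.458\,\Gamma\,k_BT/a^2$ and $\mu=K/10$, within about $0.1\%$ of the lattice values quoted there. Equation (4) concerns the shape of the histogram, and so applies to the Gaussian widths fitted in that work. The logarithm in Eq. (1), with amplitude $128n/33\zeta\approx0.406$, comes from the dipolar tail. A correction proportional to $1/L_b$ would only shift the intercept of the straight line used for extrapolation in Ref. [1]. The logarithm bends that line, in the direction that lowers the apparent $K+\mu$. The rotation has no such term.

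We close with the limits of the result. The sample may be arbitrarily large, but the window may grow only as $\Gamma^{1/4-\kappa}$. We have therefore not proved rigidity on infinite scales at fixed $\Gamma$, and we say nothing about melting. The constant in Eq. (4) and the $O(L_b^{-3})$ terms have not been evaluated, so the theorem gives no numerical error bar at the couplings of the experiment. The particles are point dipoles of fixed moment in equilibrium on a flat interface. The proof also depends on (I), which we take from the preprints of Ref. [11]. Extending Eq. (4) to much larger windows calls for a stronger bound on defects than Eq. (7), and is the natural next problem.

---

[1] K. Zahn, A. Wille, G. Maret, S. Sengupta and P. Nielaba, Phys. Rev. Lett. **90**, 155506 (2003).

[2] S. Sengupta, P. Nielaba, M. Rao and K. Binder, Phys. Rev. E **61**, 1072 (2000).

[3] P. Keim, G. Maret, U. Herz and H. H. von Grünberg, Phys. Rev. Lett. **92**, 215504 (2004); H. H. von Grünberg, P. Keim, K. Zahn and G. Maret, *ibid.* **93**, 255703 (2004).

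[4] K. Franzrahe, P. Nielaba and S. Sengupta, arXiv:0911.1410.

[5] M. Schindler and A. C. Maggs, arXiv:1111.1419.

[6] D. M. Sussman *et al.*, arXiv:1503.07364.

[7] J. Bellissard, C. Radin and S. Shlosman, arXiv:0907.5393.

[8] A. Naddaf and T. Spencer, Commun. Math. Phys. **183**, 55 (1997); S. Adams, S. Buchholz, R. Kotecký and S. Müller, arXiv:1910.13564.

[9] S. Jansen, W. König, B. Schmidt and F. Theil, arXiv:1904.06169.

[10] H. Cohn and A. Kumar, J. Amer. Math. Soc. **20**, 99 (2007).

[11] OpenAI, *Universal optimality of the triangular lattice* and *An atomic certificate for triangular-lattice universal optimality*, preprints (September 2026), github.com/openai/math.

[12] M. Faulhuber and P. Petersen, arXiv:2611.06278; C. B. Muratov and T. M. Simon, arXiv:2612.00414; G. Di Fratta and V. V. Slastikov, arXiv:2612.37587. The last work also combines Gaussian energy bounds with (II), for ground-state vortex lattices.

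[13] G. Friesecke, R. D. James and S. Müller, Commun. Pure Appl. Math. **55**, 1461 (2002).

[14] F. Theil, Commun. Math. Phys. **262**, 209 (2006); M. Heydenreich, F. Merkl and S. W. W. Rolles, Electron. J. Probab. **19**, no. 111 (2014).

[15] T. Ransford, *Potential Theory in the Complex Plane* (Cambridge University Press, 1995). If a bounded analytic function has modulus at most $M_1$ on a boundary part of harmonic measure $\omega$, and at most $M_2$ on the rest, its modulus is at most $M_1^\omega M_2^{1-\omega}$.

[16] K. Johansson, Duke Math. J. **91**, 151 (1998); T. Leblé and S. Serfaty, Geom. Funct. Anal. **28**, 443 (2018).
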